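\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Adj}{\mathbb{L}}
\newcommand{\Comp}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hils}{\mathcal{H}}
\newcommand{\RKK}{\mathcal{R}KK}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Kasparov products and local compactness]{Kasparov products and local
  compactness of Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

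\begin{abstract}
  Let $G$ be a Polish group. We show that any two composable $G$-equivariant
  Kasparov triples have a Kasparov product if and only if $G$ is locally
  compact. For every $G$, a product that exists is unique up to operator
  homotopy.

  For loop groups, diffeomorphism groups, and abelian Polish groups that are
  not locally compact, the Kasparov product is not homotopy invariant and
  $KK^G$ is not split exact. Hence no other definition of a product on $KK^G$
  can work. This settles the questions that Takata left open for the loop
  group of the circle.
\end{abstract}
\maketitle

\section{Introduction}

This article determines how far the Kasparov product extends beyond locally
compact groups. We begin with what is known in the locally compact case.

For a second countable locally compact group $G$, Kasparov \cite{Kasparov}
defines groups $KK^G(A,B)$ and an associative product
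$KK^G(A,B)\times KK^G(B,C)\to KK^G(A,C)$. On the level of Kasparov triples,
the product is specified by the connection and positivity conditions of Connes
and Skandalis \cite{CS}. Kasparov's technical theorem shows that an operator
with these properties exists and is unique up to homotopy. The resulting
functor is split exact, and Thomsen \cite{ThomsenUniversal} and Meyer
\cite{Meyer} prove that it is universal among stable homotopy functors with
this property.

Neither the definition of a Kasparov triple nor that of a Kasparov product
mentions Haar measure. Both make sense for any topological group. Takata
\cite{Takata1} uses them for the loop group $LT=C^\infty(S^1,\T)$ in order to
state an index theorem for infinite-dimensional manifolds with a proper
$LT$-action, such as Hamiltonian $LT$-spaces. In \cite[Section~3.1]{Takata1},
he leaves open whether Kasparov products \emph{exist}, whether they are
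\emph{unique}, and whether they are \emph{homotopy invariant}, because no
technical theorem is available. Later he obtains a product by changing the
definition of the theory to an inductive limit over Sobolev completions of
$LT$ \cite[Section~4.4]{Takata2}. For Kasparov's own definition, we know of no
answer to these questions for any Polish group that is not locally compact.

We show that uniqueness holds for all Polish groups
(Theorem~\ref{the:unique}). The proof needs only functional calculus.
Existence, on the other hand, characterizes local compactness: Any two
composable $G$-equivariant triples have a Kasparov product iff $G$ is locally
compact (Theorem~\ref{the:main}). The same theorem shows that the parametrized
groups $\RKK^G(X;A,B)$ admit a product for all compact $X$ iff $G$ is locally
compact. Here a ``product'' is any family of maps that is natural in the first
variable and has a left unit.

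One could still hope for a product on $KK^G$ itself, obtained by a clever
choice of representatives or in some other way. We rule this out for all
groups that are not \emph{feebly locally compact}, a covering condition due to
Solecki \cite{Solecki} and Rosendal \cite{Rosendal}. Let $c_0$ and $c$ be the
algebras of null sequences and of convergent sequences, with the trivial
action. For such groups we construct a commutative $G$-C$^*$-algebra $B$ for
which the restriction map
\[
  KK^G(c,B)\to KK^G(c_0,B)\oplus KK^G(\C,B)
\]
is neither injective nor surjective. Moreover, a Kasparov product with a
null-homotopic triple may exist and be non-zero (Theorem~\ref{the:split}).
This applies to smooth and Sobolev loop groups of compact Lie groups, to
diffeomorphism groups, and to the unitary group of $\ell^2$
(Proposition~\ref{pro:examples}). Among abelian and among non-Archimedean
Polish groups, $KK^G$ is split exact exactly for the locally compact ones
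(Theorem~\ref{the:classes}). For feebly locally compact groups in general, we
do not decide whether $KK^G$ is split exact; see Section~\ref{sec:other}.

All counterexamples come from one phenomenon. Let $O_+$ and $O_-$ be disjoint
closed invariant subsets of a locally compact $G$-space. If $V\subset G$ is
compact, then they have neighborhoods whose $V$-translates are still disjoint.
If $G$ is not locally compact, we find a space of Lipschitz functions on $G$
in which this fails for every identity neighborhood $V$. In this space, a
family of operators that is invertible near $O_\pm$ and whose translates vary
norm continuously must be invertible along a whole path from $O_-$ to $O_+$.
Thus it cannot represent the Bott class of that path. A Kasparov product with
the class of a split extension would produce just such a representative.

\section{Notation and Conventions}

We collect the definitions that we need and check that they do not depend on
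local compactness.

\subsection{Polish groups}

Throughout, $G$ is a Polish group and $d$ is a compatible right invariant
metric on $G$. The metric $d(x,y)+d(x^{-1},y^{-1})$ is complete (see
\cite[Section~1.1]{Rosendal}). Hence a symmetric subset of $G$ that is totally
bounded for $d$ is relatively compact. We fix an increasing sequence $(P_k)$
of non-empty finite symmetric subsets of $G$ with dense union.

As in \cite[Definition~2.1]{Rosendal}, we call $G$ \emph{feebly locally
compact} iff there is an identity neighborhood $V$ such that for each identity
neighborhood $W$ there is a finite set $P\subset G$ with $V\subset PWP$.

\subsection{Kasparov triples}

A \emph{$G$-C$^*$-algebra} is a separable $\Z/2$-graded C$^*$-algebra with a
point-norm continuous action of $G$. Hilbert modules are graded and countably
generated and carry a compatible point-norm continuous action. We write
$\Adj(\E)$ and $\Comp(\E)$ for the adjointable and the compact operators, and
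$\E^\opp$ for $\E$ with the opposite grading. Commutators are graded. An
operator $T$ is \emph{$G$-continuous} iff $g\mapsto g(T)$ is norm continuous.
A \emph{$G$-space} is a second countable locally compact Hausdorff space $O$
with an action for which $C_0(O)$ is a $G$-C$^*$-algebra. Commutative algebras
are trivially graded.

A \emph{Kasparov triple} $(\E,\phi,F)$ for $A,B$ consists of a Hilbert
$B$-module $\E$, an even equivariant $*$-homomorphism
$\phi\colon A\to\Adj(\E)$, and an odd self-adjoint $F\in\Adj(\E)$ with
\[
  [F,\phi(a)],\quad (1-F^2)\phi(a),\quad (g(F)-F)\phi(a)\in\Comp(\E)
  \qquad\text{for all $a\in A$, $g\in G$.}
\]
Kasparov and Takata also require $F\phi(a)$ to be $G$-continuous. For locally
compact groups, Thomsen \cite{ThomsenExt} proves that this is automatic. The
same is true here.

\begin{lemma}\label{lem:continuous}
  An operator $T\in\Adj(\E)$ with norm separable orbit is $G$-continuous. In
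  particular, $F\phi(a)$ is $G$-continuous for any Kasparov triple
  $(\E,\phi,F)$ and any $a\in A$.
\end{lemma}

\begin{proof}
  Let $(T_j)$ be dense in the orbit and let $\epsilon>0$. The sets
  $\{g\mid\norm{g(T)-T_j}\le\epsilon\}$ cover $G$. They are closed because
  $g\mapsto g(T)\xi$ is continuous for each $\xi\in\E$. By Baire's theorem,
  one of them contains $g_0V$ for some $g_0\in G$ and some identity
  neighborhood $V$. Then $\norm{v(T)-T}=\norm{g_0v(T)-g_0(T)}\le2\epsilon$ for
  $v\in V$. The orbit of $F\phi(a)$ lies in the separable space
  $F\phi(A)+\Comp(\E)$.
\end{proof}

Homotopies are triples for $A,B[0,1]$, and $KK^G(A,B)$ is the group of
homotopy classes of triples. The elementary facts in
\cite[Section~17]{Blackadar} about functoriality, degenerate triples, compact
perturbations, and operator homotopies hold with the usual proofs.

If $X$ is a compact $G$-space and $A,B$ are $G$-equivariant $C(X)$-algebras,
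then $\RKK^G(X;A,B)$ is defined in the same way, using only triples and
homotopies with $\phi(fa)(\xi\cdot b)=\phi(a)(\xi\cdot fb)$ for $f\in C(X)$
\cite[Definition~2.19]{Kasparov}.

If $B=C_0(Y)$, then $T\in\Adj(\E)$ has fibers $T_y$ for $y\in Y$. For compact
$T$, the function $y\mapsto\norm{T_y}$ lies in $C_0(Y)$. Compact operators
pull back to compact operators along proper maps. An odd self-adjoint $F$ with
$1-F^2\in\Comp(\E)$ has an \emph{index} in $KK(\C,C_0(Y))=K^0(Y)$, which
vanishes if $F$ is invertible.

\subsection{Kasparov products}\label{sec:products}

Let $(\E_1,\phi_1,F_1)$ and $(\E_2,\phi_2,F_2)$ be triples for $A,B$ and for
$B,C$. Let
\[
  \E:=\E_1\hot_B\E_2,\qquad \phi:=\phi_1\hot1,\qquad S:=F_1\hot1,
\]
and define $T_\xi\colon\E_2\to\E$ by $T_\xi\eta:=\xi\hot\eta$. A Kasparov
triple $(\E,\phi,F)$ is a \emph{Kasparov product} of the two triples iff
\begin{enumerate}[(i)]
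\item $FT_\xi-(-1)^{\deg\xi}T_\xi F_2$ is compact for all homogeneous
  $\xi\in\E_1$; and
\item $\phi(a)[S,F]\phi(a)^*\ge0$ modulo $\Comp(\E)$ for all $a\in A$.
\end{enumerate}

We say that $KK^G$ \emph{admits a product} iff there are maps
\[
  KK^G(A,B)\times KK^G(B,C)\to KK^G(A,C),\qquad (x,y)\mapsto x\otimes y,
\]
that are natural in $A$ and satisfy $1_B\otimes y=y$. We do not ask for
bilinearity, for associativity, or for any relation to (i) and (ii). The same
terminology applies to $\RKK^G(X;\cdot,\cdot)$.

Let $i\colon A\to D$ be the inclusion of an invariant ideal in a trivially
graded $G$-C$^*$-algebra, and let $s\colon D/A\to D$ be an equivariant
splitting. We call $KK^G$ \emph{split exact} iff
\[
  (i^*,s^*)\colon KK^G(D,B)\to KK^G(A,B)\oplus KK^G(D/A,B)
\]
is bijective for all such extensions and all trivially graded $B$. The
extension has a well-known triple for $D,A$, namely,
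\begin{equation}\label{eq:pi}
  \pi:=\left(A\oplus A^\opp,\ \phi_+\oplus\phi_-,\
  \begin{pmatrix}0&1\\1&0\end{pmatrix}\right),
\end{equation}
where $\phi_+(x)$ and $\phi_-(x)$ multiply by $x$ and by $s(x+A)$.

\begin{lemma}\label{lem:onto}
  If $KK^G$ admits a product, then $i^*\colon KK^G(D,B)\to KK^G(A,B)$ is
  surjective. The same holds for $\RKK^G(X;\cdot,\cdot)$ and split extensions
  of $C(X)$-algebras.
\end{lemma}

\begin{proof}
  Since $\phi_-$ vanishes on $A$, we have $i^*[\pi]=1_A$. Thus
  $i^*([\pi]\otimes y)=1_A\otimes y=y$.
\end{proof}

\section{Uniqueness of Kasparov products}

The usual proof of uniqueness compares two products with a third one, which is
built with the technical theorem. We use the difference of the two operators
as a cut-off instead.

\begin{theorem}\label{the:unique}
  Let $G$ be a Polish group. Any two Kasparov products of the same pair of
  triples are operator homotopic.
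\end{theorem}

\begin{proof}
  Let $F$ and $F'$ be two products, let $N:=F-F'$, and write $\equiv$ for
  equality modulo $\Comp(\E)$. The operators $NT_\xi$ are compact, and the
  operators $T_\xi T_\eta^*$ span a dense subspace of $\Comp(\E_1)\hot1$.
  Hence
  \begin{equation}\label{eq:N}
    N\cdot(\Comp(\E_1)\hot1)\subset\Comp(\E).
  \end{equation}
  Let $\mathfrak A$ be the set of all $T\in\Adj(\E)$ for which $[T,\phi(a)]$
  and $\phi(a)(g(T)-T)$ are compact for all $a\in A$, $g\in G$. It is a graded
  C$^*$-algebra containing $F$ and $F'$. Let $\mathfrak J$ be the ideal of all
  $T\in\mathfrak A$ with $T\phi(A)\subset\Comp(\E)$. For homogeneous $a$,
  \eqref{eq:N} yields
  \begin{gather*}
    NS\phi(a)\equiv(-1)^{\deg a}N\phi(a)S\equiv\phi(a)NS,\\
    \phi(a)g(NS)\equiv\phi(a)Ng(S)\equiv(-1)^{\deg a}N\phi(a)g(S)
    \equiv(-1)^{\deg a}N\phi(a)S\equiv\phi(a)NS.
  \end{gather*}
  So $NS$ and its adjoint $SN$ belong to $\mathfrak A$. Similarly,
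  $N(S^2-1)N\in\mathfrak J$. Define
  \[
    T_t:=(1-t)F+tF'-t(1-t)NSN\in\mathfrak A,\qquad t\in[0,1].
  \]
  We claim that each $T_t$ is invertible modulo $\mathfrak J$.

  Represent $\Adj(\E)/\Comp(\E)$ faithfully on a Hilbert space $\Hils$ and let
  $\Hils_0$ be the closed span of $\phi(A)\Hils$. This subspace reduces
  $\mathfrak A$, and the representation of $\mathfrak A$ on $\Hils_0$ has
  kernel $\mathfrak J$. Let $f,f',s$ be the compressions of $F,F',S$ to
  $\Hils_0$. Put $m:=f+f'$, $n:=f-f'$, and $r:=nsn$. Since $f^2=f'^2=1$, we
  have $m^2+n^2=4$ and $mn=-nm$. Positivity gives $sf+fs\ge0$ and
  $sf'+f's\ge0$. Furthermore, $\norm{sn\xi}=\norm{n\xi}$ for $\xi\in\Hils_0$
  because $SN\in\mathfrak A$ and $N(S^2-1)N\in\mathfrak J$.

  Let $f_t:=(1-t)f+tf'=\frac12m+(\frac12-t)n$. Then $f_tn=-nf_{1-t}$, so that
  \[
    f_tr+rf_t=-n(f_{1-t}s+sf_{1-t})n\le0.
  \]
  The image of $T_t^2$ on $\Hils_0$ therefore dominates
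  \[
    \tfrac14m^2+(\tfrac12-t)^2n^2+t^2(1-t)^2r^2.
  \]
  This is invertible for $t\ne\frac12$. If it is not invertible for
  $t=\frac12$, then there are unit vectors $\xi_k$ with $m\xi_k\to0$ and
  $r\xi_k\to0$. Let $\eta_k:=n\xi_k$. Then
  $\norm{s\eta_k}=\norm{\eta_k}\to2$ and $m\eta_k\to0$. Hence
  $\langle\eta_k,(sm+ms)\eta_k\rangle\to0$. As $sm+ms\ge0$, we get
  $(sm+ms)\eta_k\to0$ and so $ms\eta_k\to0$. We also have
  $ns\eta_k=r\xi_k\to0$. Now $m^2+n^2=4$ forces $s\eta_k\to0$, a
  contradiction. This proves the claim.

  By compactness, there is $\epsilon\in(0,1)$ with $T_t^2\ge\epsilon^2$ modulo
  $\mathfrak J$ for all $t$. Let $\chi$ be an odd continuous real function
  with $\chi=1$ on $[\epsilon,\infty)$. Then $(\E,\phi,\chi(T_t))$ is an
  operator homotopy. Its endpoints are compact perturbations of $F$ and $F'$.
\end{proof}

\section{Gaps and Fredholm families}

In this section, we construct the $G$-spaces that underlie all our
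counterexamples, and we bound from below how far certain Fredholm operators
over them are from being invariant.

\subsection{Gaps}

A \emph{gap} is a $G$-space $O$ with two disjoint closed invariant subsets
$O_+$ and $O_-$. We always write $Z:=O\setminus(O_+\cup O_-)$. A
\emph{crossing} is a path $\gamma\colon[0,1]\to O$ with $\gamma(0)\in O_-$,
$\gamma(1)\in O_+$, and $\gamma((0,1))\subset Z$. It restricts to a proper map
$(0,1)\to Z$. A subset $V\subset G$ with $1\in V$ \emph{bridges} the gap iff
$V\cdot U$ contains a crossing for every open $U\supset O_+\cup O_-$.

We use a standard compact $G$-space. For $L>0$, let $\Omega_L$ be the set of
$L$-Lipschitz functions $(G,d)\to[-1,1]$, with the topology of pointwise
convergence and the action $(gf)(x):=f(xg)$. It is compact, convex, and
metrizable, and convergence may be tested on $\bigcup P_k$. The evaluations
$\mathrm{ev}_x$ generate $C(\Omega_L)$ as a unital algebra. They are permuted
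by $G$ and satisfy $\norm{\mathrm{ev}_x-\mathrm{ev}_y}\le Ld(x,y)$. Hence
$\Omega_L$ and its open invariant subsets are $G$-spaces.

\begin{lemma}\label{lem:bridge}
  Let $(O,O_+,O_-)$ be a gap with $O$ open and invariant in $\Omega_L$, and
  let $1\in V\subset G$. Suppose that there are $f_k\in\Omega_L$ and
  $v_k\in V$ with $f_k\to f_+\in O_+$ and $v_kf_k\to f_-\in O_-$. Then $V$
  bridges the gap.
\end{lemma}

\begin{proof}
  Given $U$, choose convex neighborhoods $U_\pm\subset U$ of $f_\pm$ in
  $\Omega_L$ and an index $k$ with $f_k\in U_+$ and $v_kf_k\in U_-$. Follow
  the segment from $f_-$ to $v_kf_k$, which lies in $U_-$, and then the
  segment from $v_kf_k$ to $v_kf_+$, which lies in $v_kU_+$. This is a path in
  $V\cdot U$ from $O_-$ to $O_+$. Stop it when it first meets $O_+$, and start
  it at its last visit to $O_-$ before that time.
\end{proof}

\begin{lemma}\label{lem:escape}
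  Let $Q\subset G$ be symmetric and not relatively compact. There is
  $\delta>0$ such that for each finite $P\subset G$ some $v\in Q^2$ satisfies
  $d(v,P)\ge\delta$ and $d(v^{-1},P)\ge\delta$.
\end{lemma}

\begin{proof}
  Since $Q$ is not totally bounded, there are $\delta>0$ and
  $q_1,q_2,\dots\in Q$ with $d(q_i,q_j)\ge2\delta$ for $i\ne j$. Let
  $v_{ij}:=q_iq_j^{-1}$, so that $v_{ij}^{-1}=v_{ji}$. By right invariance,
  for fixed $j$ and $x\in P$ at most one $i$ has $d(v_{ij},x)<\delta$. Hence
  among the $n^2$ pairs with $i,j\le n$, each of the two inequalities fails
  for at most $n\abs{P}$ pairs. Take $n>2\abs{P}$.
\end{proof}

\begin{proposition}\label{pro:gaps}
  Let $Q$ and $V$ be subsets of $G$ that contain $1$.
  \begin{enumerate}[(i)]
  \item If $Q$ is symmetric and not relatively compact, then $Q^2$ bridges a
    gap.
  \item Suppose that there is an identity neighborhood $W$ with
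    $V\not\subset PWP$ for all finite $P\subset G$. Then $V$ bridges a gap in
    which $O$ is compact and $O_\pm$ are single points.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (i), choose $\delta$ and $v_k\in Q^2$ with $d(v_k^{\pm1},P_k)\ge\delta$
  by Lemma~\ref{lem:escape}. Let
  \[
    O:=\Omega_{2/\delta}\setminus\{0\},\qquad
    O_\pm:=\{f\in O\mid\pm f\ge0\},\qquad
    b(x):=\max\{0,1-d(x,1)/\delta\}.
  \]
  The functions $v_kb$ and $v_k^{-1}b$ vanish on $P_k$, so they converge to
  $0$. Thus $f_k:=b-v_k^{-1}b\in\Omega_{2/\delta}$ converges to $b\in O_+$,
  whereas $v_kf_k=v_kb-b$ converges to $-b\in O_-$. Apply
  Lemma~\ref{lem:bridge}.

  For (ii), choose $\delta>0$ such that $W$ contains the open $\delta$-ball
  around $1$, and choose $v_k\in V\setminus P_kWP_k$. Then
  $d(xv_k,y)=d(xv_ky^{-1},1)\ge\delta$ for $x,y\in P_k$. Let
  $O:=\Omega_{2/\delta}$ and let $O_\pm$ consist of the constant function
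  $\pm1$. The function
  \[
    f_k(x):=\max\{-1,1-2d(x,P_k)/\delta\}
  \]
  satisfies $f_k=1$ and $v_kf_k=-1$ on $P_k$. So Lemma~\ref{lem:bridge}
  applies again.
\end{proof}

We call a gap \emph{narrow} iff every identity neighborhood bridges it. If
$(V_n)$ is a basis of identity neighborhoods and $V_n$ bridges a gap $O_n$,
then the disjoint union of the $O_n$ is a narrow gap. Hence
Proposition~\ref{pro:gaps}.(i) implies:

\begin{corollary}\label{cor:narrow}
  If $G$ is not locally compact, then there is a narrow gap.
\end{corollary}

\subsection{Fredholm families}

\begin{lemma}\label{lem:key}
  Let $V$ bridge the gap $O$ and let $Y$ be a locally compact space with the
  trivial action. Let $\E$ be a Hilbert $C_0(Z\times Y)$-module and let
  $F\in\Adj(\E)$ be self-adjoint. Suppose that $(1-F^2)a$ is compact for all
  $a\in C_0(O)$ and that $\norm{v(F^2)-F^2}\le\frac14$ for all $v\in V$. Then
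  there is a crossing $\gamma$ with
  \[
    \norm{1-F_{\gamma(t),y}^2}\le\tfrac12
    \qquad\text{for all $t\in(0,1)$, $y\in Y$.}
  \]
\end{lemma}

\begin{proof}
  Let $h(z):=\sup_y\norm{1-F_{z,y}^2}$ for $z\in Z$ and $h:=0$ on
  $O_+\cup O_-$. We have $\abs{a}h\in C_0(Z)$ for all $a\in C_0(O)$, so $h$ is
  continuous on $O$. Thus $U:=\{h<\frac14\}$ is an open neighborhood of
  $O_+\cup O_-$. The fiber of $v(F^2)$ at $(vz,y)$ is unitarily equivalent to
  $F^2_{z,y}$. Hence $h(vz)\le h(z)+\frac14$ for $v\in V$. Take a crossing in
  $V\cdot U$.
\end{proof}

Fix a gap and let $B:=C_0(Z\times\R)$, with the trivial action on $\R$. A
\emph{Fredholm family} is a pair $(\E,F)$, where $\E$ is a Hilbert $B$-module
and $F\in\Adj(\E)$ is odd and self-adjoint with $(1-F^2)a\in\Comp(\E)$ for all
$a\in C_0(O)$. Homotopies of Fredholm families are such pairs over $B[0,1]$.
No invariance is required of $F$.

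For a function $w$, let
$F_w:=\bigl(\begin{smallmatrix}0&\bar w\\w&0\end{smallmatrix}\bigr)$. Choose a
continuous function $p\colon O\to[-1,1]$ with $p=\pm1$ on $O_\pm$ and put
\[
  w(z,t):=\frac{p(z)+it}{\sqrt{1+t^2}}.
\]
For $a\in C_0(O)$, both $a(1-\abs{w}^2)=a(1-p^2)/(1+t^2)$ and
$a(g(w)-w)=a(g(p)-p)/\sqrt{1+t^2}$ lie in $B$. Hence $(B\oplus B^\opp,F_w)$ is
a Fredholm family, which we call the \emph{Bott family}. Together with the
action of $C_0(O)$ by multiplication, it is a Kasparov triple $\beta$ for
$C_0(O),B$.

\begin{proposition}\label{pro:obstruction}
  Let $(\E,F)$ be a Fredholm family over a narrow gap that is homotopic to the
  Bott family. Then $F$ is not $G$-continuous.
\end{proposition}

\begin{proof}
  Let $\gamma$ be a crossing. Some $a\in C_0(O)$ equals $1$ on
  $\gamma([0,1])$. Therefore, the pull-back of a Fredholm family to
  $(0,1)\times\R$ has an index in $K^0((0,1)\times\R)\cong\Z$, and this index
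  is homotopy invariant. For the Bott family it is $\pm1$: The pull-back of
  $w$ extends to the square $[0,1]\times[-\infty,\infty]$ and has winding
  number $\pm1$ along the boundary.

  If $F$ is $G$-continuous, then $\norm{v(F^2)-F^2}\le\frac14$ for all $v$ in
  an identity neighborhood. Lemma~\ref{lem:key} yields a crossing along which
  the pull-back of $F$ is invertible and so has index $0$. This is a
  contradiction.
\end{proof}

\section{A characterization of locally compact groups}

\begin{theorem}\label{the:main}
  For a Polish group $G$, the following are equivalent:
  \begin{enumerate}[(i)]
  \item $G$ is locally compact;
  \item any two composable $G$-equivariant Kasparov triples have a Kasparov
    product;
  \item $\RKK^G(X;\cdot,\cdot)$ admits a product for every compact $G$-space
    $X$.
  \end{enumerate}
  If $G$ is not locally compact, then (ii) and (iii) already fail for
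  commutative algebras.
\end{theorem}

\begin{proof}
  Kasparov proves that (i) implies (ii) and (iii)
  \cite[Theorem~2.11 and Proposition~2.21]{Kasparov}. Suppose that $G$ is not
  locally compact, and let $O$ be a narrow gap. Let $X$ be the one-point
  compactification of $O$ and put
  \[
    A:=C_0(O),\qquad B:=C_0(Z\times\R),\qquad
    D:=\{(a,b)\in C(X)\oplus C(X)\mid a-b\in A\}.
  \]
  The algebra $D$ is unital. The maps $i(a):=(a,0)$ and $s(b):=(b,b)$ make it
  a split extension of $C(X)$ by $A$ in the category of $C(X)$-algebras. Let
  $\pi$ be the triple \eqref{eq:pi}.

  We show that $\pi$ and $\beta$ have no Kasparov product. Let
  $\E_\beta:=B\oplus B^\opp$. A product is an operator $F$ on
  $\E_\beta\oplus\E_\beta^\opp$, and $D$ acts unitally on this module. Hence
  $F$ is $G$-continuous by Lemma~\ref{lem:continuous}, and so is its
  compression $F_{11}$ to the first summand. The connection condition for
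  $\xi=(a,0)$ shows that $(F_{11}-F_w)a$ is compact for all $a\in A$. Thus
  $(\E_\beta,F_{11})$ is a Fredholm family, and the linear path connects it to
  the Bott family. This contradicts Proposition~\ref{pro:obstruction}. So (ii)
  fails.

  Next let $(\E,\phi,F)$ be any $C(X)$-linear triple for $A,B$. The algebra
  $A$ acts on $\E$ also through the central multipliers of $B$. We have
  $\overline{\E\cdot A}=\E$ and $\phi(a)(\xi\cdot a')=\phi(aa')\xi$. Hence
  $\phi(u_j)$ converges strongly for an approximate unit $(u_j)$ of $A$. The
  limit is an even invariant projection $e$ with $\phi(a)\xi=e\xi\cdot a$. As
  $[F,e]a=[F,\phi(a)]$ is compact, $(e\E,eFe)$ is a Fredholm family. This
  construction takes homotopies to homotopies and $\beta$ to the Bott family.

  If (iii) holds, then Lemma~\ref{lem:onto} provides a triple $(\E,\phi,F)$
  for $D,B$ whose restriction to $A$ is homotopic to $\beta$ through
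  $C(X)$-linear triples. The associated Fredholm family is homotopic to the
  Bott family. But $eFe=e\cdot F\phi(1)\cdot e$ is $G$-continuous, which again
  contradicts Proposition~\ref{pro:obstruction}.
\end{proof}

\begin{remark}
  The failure of the technical theorem \cite[Theorem~1.4]{Kasparov} can be
  seen directly. Take a narrow gap and let $J:=C_0(Z)$. We have
  $C_0(O)\cdot(g(p)-p)\subset J$ for all $g$. The theorem would yield a real
  function $M\in C_b(Z)$ such that $(1-M)C_0(O)$, $M\cdot(g(p)-p)$, and
  $g(M)-M$ lie in $J$. Then $u:=Mp$ extends continuously to $O$ with $u=\pm1$
  on $O_\pm$. It is $G$-continuous by Lemma~\ref{lem:continuous} because
  $g(u)-u\in J$. So $u$ has no zero on $V\cdot\{\abs{u}>\frac12\}$ for a small
  identity neighborhood $V$. This set contains a crossing, which is absurd.
\end{remark}

\section{The failure of split exactness}

Now we drop the parameter space $X$. The projection $e$ in the proof above
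still exists if the gap is a disjoint union of compact pieces that are
permuted by $G$. We write $A^+$ for the unitization of $A$, and
$e_\lambda\in c_0(\Lambda)$ for the characteristic function of a point
$\lambda$ of a discrete space $\Lambda$.

\begin{proposition}\label{pro:notonto}
  Let $O$ be a narrow gap with a proper continuous equivariant map to a
  discrete $G$-space $\Lambda$. Let $B:=C_0(Z\times\R)$. Then
  \[
    i^*\colon KK^G(c_0(\Lambda)^+,B)\to KK^G(c_0(\Lambda),B)
  \]
  is not surjective. Hence $KK^G$ is not split exact and admits no product.
\end{proposition}

\begin{proof}
  Let $O_\lambda\subset O$ be the fiber over $\lambda$; it is compact and
  open. Let $(\E,\phi,F)$ be a triple for $c_0(\Lambda),B$. Then
  $\E=\bigoplus\E_\lambda$, where $\E_\lambda$ is the part of $\E$ over
  $O_\lambda$. The projection
  \[
    e:=\bigoplus_{\lambda\in\Lambda}\phi(e_\lambda)|_{\E_\lambda}
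  \]
  is even and invariant. On each $\E_\lambda$, the operators $[F,e]$ and
  $(1-F^2)e$ are compact. Thus $(e\E,eFe)$ is a Fredholm family, and homotopic
  triples give homotopic families.

  Let $y$ be the pull-back of $\beta$ along $c_0(\Lambda)\to C_0(O)$. For this
  triple, $e=1$ and we get the Bott family. For the restriction of a triple
  for $c_0(\Lambda)^+,B$, the operator $eFe=e\cdot F\phi(1)\cdot e$ is
  $G$-continuous. By Proposition~\ref{pro:obstruction}, $[y]$ is not in the
  range of $i^*$. The last assertion follows from Lemma~\ref{lem:onto}.
\end{proof}

To disprove homotopy invariance, we move the obstruction from the triple into
the homotopy. Let $\pi$ be the triple \eqref{eq:pi} for the split extension
$c=c_0^+$, with $i\colon c_0\to c$ and $s\colon\C\to c$.

\begin{proposition}\label{pro:notinjective}
  Suppose that $G$ is not feebly locally compact. There are a commutative
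  $G$-C$^*$-algebra $C$, a triple $y$ for $c_0,C$, and a Kasparov product $z$
  of $\pi$ and $y$ such that
  \[
    [y]=0,\qquad i^*[z]=0,\qquad s^*[z]=0,\qquad [z]\ne0.
  \]
\end{proposition}

\begin{proof}
  Let $(V_n)_{n\ge1}$ be a decreasing basis of identity neighborhoods. By
  Proposition~\ref{pro:gaps}.(ii), $V_n$ bridges a gap
  $(O_n,\{\omega_+\},\{\omega_-\})$ with compact $O_n$. Choose a continuous
  $q\colon O_n\to[0,1]$ with $q(\omega_-)=0$ and $q(\omega_+)=1$. For
  $\theta\in[0,1]$, let $L_{n,\theta}$ be the space of continuous functions
  $\xi\colon O_n\times[0,1]\to\C$ with
  \[
    \xi(\cdot,0)=0,\qquad \xi(\omega_\pm,1)=0,\qquad
    \xi(\omega_+,t)=e^{2\pi i\theta t}\xi(\omega_-,t).
  \]
  Let $Y_n$ be obtained from $O_n$ by identifying $\omega_+$ and $\omega_-$ to
  a point $*$. Then $C_n:=L_{n,0}$ is the $G$-C$^*$-algebra $C_0(M_n)$, where
  \[
    M_n:=\bigl(Y_n\times(0,1]\bigr)\setminus\{(*,1)\}.
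  \]
  Each $L_{n,\theta}$ is a Hilbert $C_n$-module with the action induced from
  $O_n$. A continuous function on $O_n\times[0,1]$ that satisfies the third
  condition defines an adjointable operator $C_n\to L_{n,\theta}$. It is
  compact if the function satisfies all three. In particular,
  $u_\theta(\omega,t):=e^{2\pi i\theta tq(\omega)}$ is a unitary
  $C_n\to L_{n,\theta}$, and $g(u_\theta)-u_\theta$ is compact.

  We first construct $y$. Let $\epsilon_n:=1/(n+2)$. Choose a continuous
  $\kappa_n\colon[0,1]\to[0,1]$ that equals $1$ at both endpoints and vanishes
  on $[\epsilon_n,1-\epsilon_n]$. Define
  \[
    w_n(\omega,t):=
    \begin{cases}
      \kappa_n(t)\,e^{2\pi itq(\omega)}&\text{for $t\le\frac12$,}\\
      \kappa_n(t)\,e^{2\pi i(t-1)q(\omega)}&\text{for $t\ge\frac12$.}
    \end{cases}
  \]
  This is an operator $C_n\to L_{n,1}$. Since $w_n=1$ for $t\in\{0,1\}$, the
  operators $1-\abs{w_n}^2$ and $g(w_n)-w_n$ are compact. Moreover,
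  \begin{equation}\label{eq:small}
    \norm{g(w_n)-w_n}\le2\pi\epsilon_n\qquad\text{for all $g\in G$.}
  \end{equation}
  Let $C:=\bigoplus C_n$, $\E:=\bigoplus(C_n\oplus L_{n,1}^\opp)$, and
  $F:=\bigoplus F_{w_n}$. Let $\phi(e_n)$ be the projection onto the $n$th
  summand. Then $y:=(\E,\phi,F)$ is a triple for $c_0,C$. Each $w_n-u_1$ is
  compact, so $\bigoplus F_{u_1}$ is a compact perturbation of $F$. The
  operators $\bigoplus F_{u_\theta}$ on
  $\bigoplus(C_n\oplus L_{n,\theta}^\opp)$ form a homotopy, which is
  degenerate at $\theta=0$. Hence $[y]=0$.

  Next we construct $z$. Let $R:=(1-F^2)^{1/2}$. This operator is invariant,
  and it is compact on each summand. On $\E\oplus\E^\opp$, let
  \[
    \tilde F:=\begin{pmatrix}F&R\\R&-F\end{pmatrix},\qquad
    S:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
    \tilde\phi(a+\lambda1):=\begin{pmatrix}\phi(a)+\lambda&0\\0&\lambda\end{pmatrix}
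  \]
  for $a\in c_0$, $\lambda\in\C$. We have $\tilde F^2=1$, and
  $g(\tilde F)-\tilde F$ is compact by \eqref{eq:small}. Since $R\phi(a)$ is
  compact, $z:=(\E\oplus\E^\opp,\tilde\phi,\tilde F)$ is a Kasparov triple and
  satisfies the connection condition for $\pi$ and $y$. The positivity
  condition holds because $[S,\tilde F]=2R\oplus2R$. Up to a compact
  perturbation and a degenerate summand, $i^*z$ is $y$. Thus $i^*[z]=0$. The
  operators $\cos(\tau)\tilde F+\sin(\tau)S$ for $0\le\tau\le\pi/2$ have
  square $1+\sin(2\tau)(R\oplus R)\ge1$. After normalization, they connect
  $s^*z$ to a degenerate triple. Thus $s^*[z]=0$.

  Finally, suppose that $(\bar\E,\bar\phi,\bar F)$ is a homotopy from $z$ to
  the zero triple. Compress $\bar F$ by the invariant projection
  $\bar\phi(e_n)$ and restrict the result to $M_n\times[0,1]$. We get an
  operator $\bar F_n$ with compact $1-\bar F_n^2$, which is a homotopy from
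  $F_{w_n}$ to zero. Since $\bar F\bar\phi(1)$ is $G$-continuous, we can fix
  $n$ so large that
  \[
    \norm{v(\bar F_n^2)-\bar F_n^2}\le\tfrac14\qquad\text{for all $v\in V_n$.}
  \]
  The closed invariant subset $\{t=1\}$ of $M_n$ is
  $Z_n=O_n\setminus\{\omega_+,\omega_-\}$. Apply Lemma~\ref{lem:key} to the
  restriction of $\bar F_n$ to $Z_n\times[0,1]$. It yields a crossing $\gamma$
  along which $\bar F_n^2\ge\frac12$, for $t=1$ and for all values of the
  homotopy parameter.

  From now on we ignore the group action. The crossing defines a loop
  $\T\to Y_n$ that meets $*$ only at the base point, which we also call $*$.
  So it defines a proper map from $(\T\times(0,1])\setminus\{(*,1)\}$ to
  $M_n$. Pull $\bar F_n$ back along this map and apply an odd continuous real
  function $\chi$ with $\chi=1$ on $[\frac12,\infty)$. The compact operator
  $1-\chi(\bar F_n)^2$ then vanishes for $t=1$. Hence it stays compact on the
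  open subset where $t<1$. We obtain a homotopy over $\T\times(0,1)$ from
  $\chi(F_{w_n})$ to zero. Over $\T\times(0,1)$, the operator
  $\chi(F_{w_n})-F_{w_n}$ is compact. So the pull-back of $F_{w_n}$ has index
  zero in $K^0(\T\times(0,1))$.

  However, $w_n=1$ for $t\in\{0,1\}$. Therefore, the image of this index in
  $K^0(\T^2)$ is $[1]-[\mathcal L]$, where $\mathcal L$ is the line bundle
  with clutching function $t\mapsto e^{2\pi it}$. Its first Chern class is
  non-zero. This contradiction shows that $[z]\ne0$.
\end{proof}

\begin{theorem}\label{the:split}
  Let $G$ be a Polish group that is not feebly locally compact.
  \begin{enumerate}[(i)]
  \item There is a commutative $G$-C$^*$-algebra $B$ for which
    \[
      (i^*,s^*)\colon KK^G(c,B)\to KK^G(c_0,B)\oplus KK^G(\C,B)
    \]
    is neither injective nor surjective.
  \item $KK^G$ admits no product.
  \item There are a triple $x$ and two homotopic triples $y_0,y_1$ such that
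    the Kasparov products of $x$ with $y_0$ and with $y_1$ both exist and are
    not homotopic.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The disjoint union of the compact gaps $O_n$ above is narrow and maps
  properly to $\N$ with the trivial action. Proposition~\ref{pro:notonto}
  gives (ii) and an algebra for which the map in (i) is not surjective.
  Proposition~\ref{pro:notinjective} gives one for which it is not injective.
  Let $B$ be their direct sum. For (iii), let $x:=\pi$, let $y_0$ be the
  triple $y$ of Proposition~\ref{pro:notinjective}, and let $y_1$ be the zero
  triple.
\end{proof}

\section{Loop groups and other examples}

We verify the hypothesis of Theorem~\ref{the:split} for the familiar
infinite-dimensional groups.

\begin{proposition}\label{pro:examples}
  Let $M$ be a closed manifold and $K$ a compact Lie group, both of positive
  dimension. The following groups are not feebly locally compact:
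  \begin{enumerate}[(i)]
  \item Polish groups that have a compatible two-sided invariant metric and
    are not locally compact, in particular, abelian ones;
  \item $C^\infty(M,K)$ and $\operatorname{Diff}(M)$ with the
    $C^\infty$-topology;
  \item the Sobolev loop groups $H^\sigma(S^1,K)$ for $\sigma>\frac12$;
  \item the unitary group of $\ell^2$ with the strong operator topology.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $V$ be a symmetric identity neighborhood. We must find $W$ with
  $V\not\subset PWP$ for all finite $P$. Embed $K$ in a unitary group $U(N)$
  and choose an element $X$ of its Lie algebra with Hilbert--Schmidt norm $1$.

  In case (i), a ball $W$ around $1$ is conjugation invariant, so that
  $PWP=WP^2$. If there were no $W$ as required, then $V$ would be totally
  bounded and hence relatively compact.

  In case (ii), $V$ contains a $C^m$-neighborhood of the identity for some
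  $m\ge1$. Let $W$ be an identity neighborhood that is bounded in the
  $C^{m+1}$-norm, where we embed $M$ in a Euclidean space. By the product rule
  and the chain rule, $PWP$ is bounded in this norm as well. But $V$ is not.
  To see this, take a bump function $\psi$ in a chart and let
  $\psi_k(x):=k^{-m-1/2}\sin(kx_1)\psi(x)$. For large $k$, the set $V$
  contains $\exp(\psi_kX)$ or $x\mapsto x+(\psi_k(x),0,\dots,0)$,
  respectively. These sequences are unbounded in the $C^{m+1}$-norm.

  In case (iii), use the norm
  $\norm{f}^2=\sum_j(1+j^2)^\sigma\norm{\hat f(j)}_{\mathrm{HS}}^2$ and let
  $v_k(\theta):=\exp(\epsilon k^{-\sigma}\cos(k\theta)X)$. For smooth loops
  $a,b$, the exponential series gives
  \[
    av_kb-1=(ab-1)+\epsilon k^{-\sigma}\cos(k\theta)\,aXb+o(1)
    \qquad\text{in $H^\sigma$.}
  \]
  The middle term converges weakly to zero. Its norm converges to
  $\epsilon/\sqrt2$ because $aXb$ has Hilbert--Schmidt norm $1$ everywhere.
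  Taking $a=b=1$, we can fix $\epsilon>0$ with $v_k\in V$ for large $k$. For
  all smooth $a,b$, we have $\norm{av_kb-1}>\epsilon/2$ for large $k$. Choose
  $W$ with $\norm{w-1}<\epsilon/2$ for all $w\in W^3$. Given $x,y\in P$,
  density provides smooth loops $a,b$ with $ax,yb\in W$. Then $v_k\in xWy$
  implies $av_kb\in W^3$. Hence $v_k\notin PWP$ for large $k$.

  In case (iv), $V$ contains the pointwise stabilizer of a finite-dimensional
  subspace $\Hils_0$. So it contains a sequence $(v_k)$ that converges weakly
  to the projection $e$ onto $\Hils_0$. Choose a subspace $\Hils_1$ of larger
  finite dimension and let $W:=\{w\mid\norm{(w-1)|_{\Hils_1}}<\frac12\}$. If
  $v_k\in xWy$ for infinitely many $k$, then
  $\norm{(x^{-1}ey^{-1}-1)|_{\Hils_1}}\le\frac12$. This is impossible because
  $e$ has rank less than $\dim\Hils_1$.
\end{proof}

Theorems \ref{the:unique}, \ref{the:main}, and \ref{the:split} now answer the
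three questions from \cite{Takata1}.

\begin{corollary}
  Let $G$ be the smooth loop group or a Sobolev loop group of a compact Lie
  group of positive dimension, for instance, $G=LT$. Then $G$-equivariant
  Kasparov products are unique up to operator homotopy, but they need not
  exist and are not homotopy invariant. Moreover, $KK^G$ admits no product.
\end{corollary}

A Polish group is \emph{non-Archimedean} iff its open subgroups form a basis
of identity neighborhoods. Such a group may be feebly locally compact without
being locally compact \cite{Rosendal}, but Proposition~\ref{pro:notonto} still
applies.

\begin{theorem}\label{the:classes}
  Let $G$ be a Polish group that is non-Archimedean or has a compatible
  two-sided invariant metric. Then $G$ is locally compact iff $KK^G$ admits a
  product, iff $KK^G$ is split exact.
\end{theorem}

\begin{proof}
  For locally compact $G$, there is a product by \cite{Kasparov}, and $KK^G$
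  is split exact by \cite[Section~6]{Meyer}. Suppose that $G$ is not locally
  compact. If it has an invariant metric, apply
  Proposition~\ref{pro:examples}.(i) and Theorem~\ref{the:split}.

  Otherwise, let $(H_n)$ be a basis of open subgroups. Since $H_n$ is not
  compact, it has an open subgroup $W$ of infinite index. For finite
  $P\subset H_n$, the set $PWP$ is a finite union of cosets of conjugates of
  $W$. By Neumann's lemma \cite{Neumann}, a group is never a finite union of
  cosets of subgroups of infinite index. So $PWP\ne H_n$.
  Proposition~\ref{pro:gaps}.(ii) for the group $H_n$ yields a compact gap
  $O_n$ that is bridged by $H_n$. The induced space $G\times_{H_n}O_n$ is a
  gap for $G$ that is bridged by $H_n$, and it maps properly to the discrete
  space $G/H_n$. Apply Proposition~\ref{pro:notonto} to the disjoint union of
  these gaps.
\end{proof}

\section{Other groups and changes of group}\label{sec:other}

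The modified theory of \cite{Takata2} uses several completions of $LT$ at
once. By Rellich's lemma, the inclusion of a Sobolev loop group into one of
lower order maps an identity neighborhood into a compact set. Such a
compactness property is necessary if products are to exist after a change of
group.

\begin{proposition}
  Let $\rho\colon H\to G$ be a continuous homomorphism of Polish groups.
  Suppose that any two composable $G$-equivariant triples have a Kasparov
  product when they are viewed as $H$-equivariant triples. Then $\rho$ maps
  some identity neighborhood into a compact set.
\end{proposition}

\begin{proof}
  Suppose not, and let $(U_n)$ be a basis of symmetric identity neighborhoods
  in $H$. By Proposition~\ref{pro:gaps}.(i), $\rho(U_n^2)$ bridges a gap for
  $G$. The disjoint union of these gaps is narrow as a gap for $H$. The
  triples $\pi$ and $\beta$ in the proof of Theorem~\ref{the:main} are
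  $G$-equivariant, and that proof shows that they have no $H$-equivariant
  Kasparov product.
\end{proof}

Theorem~\ref{the:main} covers all Polish groups, but Theorems \ref{the:split}
and \ref{the:classes} do not. For example, let $G=\Hils\rtimes\R_{>0}$ be the
group of translations and dilations of a separable infinite-dimensional
Hilbert space. It is feebly locally compact because dilations conjugate the
unit ball into arbitrarily small balls. For this group, Kasparov products of
triples need not exist, and $\RKK^G(X;\cdot,\cdot)$ admits no product for a
suitable $X$. We do not know whether $KK^G$ itself is split exact.

\end{document}
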